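\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ort}{\mathcal{O}}
\DeclareMathOperator{\Rco}{Rco}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Isotropic differential inclusions]
{Isotropic differential inclusions: existence without computing the hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article concerns the Dirichlet problem
\[
Du\in E\ \text{ a.e. in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
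\]
for a compact isotropic set $E$ of invertible $2\times2$ matrices. Croce
proved that it is solvable when $\varphi$ is piecewise $C^1$ and $D\varphi$
lies in $E$ or in the interior of its rank one convex hull. We give a short
proof that uses neither a description of the hull nor an abstract existence
theorem, and that works in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

Given an open set $\Omega\subset\R^2$ and a boundary datum $\varphi$, we look
for a map $u:\Omega\to\R^2$ with
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
Du\in E &\text{a.e. in }\Omega,\\
u=\varphi &\text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
The set $E\subset\R^{2\times2}$ is compact and isotropic, that is, invariant
under left and right multiplication by orthogonal matrices. In terms of the
singular values $\lambda_1\le\lambda_2$, this means that
\begin{equation}\label{E}
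E=\{\xi\in\R^{2\times2}:(\lambda_1(\xi),\lambda_2(\xi))\in K\},
\qquad K\subset\{(x,y):0\le x\le y\}\text{ compact}.
\end{equation}
Writing $\Rco E$ for the rank one convex hull of $E$, we will give a new
proof of the following theorem of Croce \cite[Theorem 1.1]{C}.

\begin{thm}\label{main}
Suppose that $E$ has the form \eqref{E} and that $x>0$ for every
$(x,y)\in K$. If $\Omega\subset\R^2$ is open and
$\varphi\in C^1_{piec}(\overline\Omega;\R^2)$ satisfies
$D\varphi\in E\cup\inte\Rco E$ a.e. in $\Omega$, then \eqref{problem} has a
solution $u\in\varphi+W^{1,\infty}_0(\Omega;\R^2)$.
\end{thm}

The case where $K$ is a single point is due to Dacorogna and Marcellini
\cite{DM}. For general $K$, Croce starts from the description of the
polyconvex hull by Cardaliaguet and Tahraoui \cite{CT} and shows that this
hull equals $\Rco E$. She then uses the resulting formula to check the
hypotheses of an abstract existence theorem of Dacorogna and Pisante
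\cite{DP}. Barroso, Croce and Ribeiro gave two further proofs, one through the
convex integration theorem of M\"uller and \v{S}ver\'ak \cite{BCR1} and one
through the Baire category method \cite{BCR2}. They work with the hull defined
by finite rank one convex functions, whose description again comes from
\cite{CT} and is specific to $2\times2$ matrices.

Our observation is that the shape of the hull is irrelevant. It is enough to
know that
\[
tE\subset\inte\Rco E\qquad\text{for }0<t<1,
\]
and this holds because an orthogonally invariant rank one convex set is stable
under multiplication by contractions. A sawtooth perturbation and Baire's
theorem then produce the solution. The argument needs invariance on one side
only and does not depend on the dimension, so we will prove the following
statement, which contains Theorem \ref{main}.

\begin{thm}\label{general}
Let $E\subset\R^{n\times n}$ be a compact set of invertible matrices such that
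$PE\subset E$ for every $P\in\Ort(n)$. If $\Omega\subset\R^n$ is open and
$\varphi\in C^1_{piec}(\overline\Omega;\R^n)$ satisfies
$D\varphi\in E\cup\inte\Rco E$ a.e. in $\Omega$, then \eqref{problem} has a
solution $u\in\varphi+W^{1,\infty}_0(\Omega;\R^n)$.
\end{thm}

Several of the ideas we use are known. Star-shapedness of the hull appears as
a hypothesis in the existence theory of \cite{DM}, and the fact that
$\Rco\Ort(n)$ is the set of contractions is a special case of the formulas
found there. Our contribution is to see that this special case supplies the
dilation property for every $E$ at once. Section \ref{existence} is a short
arrangement of standard techniques: successive lamination in open sets goes
back to Gromov \cite{G} and to M\"uller and \v{S}ver\'ak \cite{MS}, and
obtaining solutions as points of continuity is Kirchheim's form \cite{K} of
the Baire category method. No result of these works is assumed. We do not
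reprove the explicit formula for $\Rco E$ in \cite[Theorem 3.1]{C}, which
remains useful for testing whether a given $\varphi$ satisfies the hypothesis.

\section{Definitions and preliminary results}

Here we fix the notation and record two elementary tools. We write $\|\xi\|$
for the operator norm and use it to measure distances between matrices; $L^2$
norms are the usual Hilbert norms.

\begin{defn}
A set $R\subset\R^{n\times n}$ is \emph{rank one convex} if it contains the
segment $[A,B]$ whenever $A,B\in R$ and $\rank(A-B)\le1$. The smallest rank
one convex set containing $S$ is denoted by $\Rco S$.
\end{defn}

\begin{rem}\label{hull}
\emph{i)} This is the hull that \cite{C} defines through rank one convex
functions with values in $\R\cup\{+\infty\}$. Indeed, the sublevel sets of
such functions are rank one convex, and the function equal to $0$ on a rank
one convex set and to $+\infty$ elsewhere is rank one convex.

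\noindent\emph{ii)} Put $S_0=S$, and let $S_{k+1}$ be the union of the
segments $[A,B]$ with $A,B\in S_k$ and $\rank(A-B)\le1$. The sets $S_k$
increase, so their union is rank one convex and equals $\Rco S$. If $S$ is
open, then so are all the $S_k$ and $\Rco S$, because each segment can be
translated by any sufficiently small matrix.

\noindent\emph{iii)} We have $\Rco(tS)=t\Rco S$ for $t>0$, and $\Rco S$ lies
in the convex hull of $S$.
\end{rem}

Of a map $\varphi\in C^1_{piec}(\overline\Omega;\R^n)$ we use only that it is
locally Lipschitz in $\Omega$ and of class $C^1$ on an open subset of full
measure. The boundary condition will hold in a strong sense: $u-\varphi$ will
be the restriction of a bounded Lipschitz map on $\R^n$ that vanishes outside
$\Omega$. We recall that the gradient of a Lipschitz map is zero a.e. on the
set where the map is zero.

The second tool is a classical consequence of Baire's theorem.

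\begin{lemma}\label{baire}
A lower semicontinuous function $N:X\to\R$ on a nonempty complete metric space
has a point of continuity.
\end{lemma}

\begin{proof}
The sets $\{N\le q\}$, $q\in\mathbb{Q}$, are closed, so their boundaries are
nowhere dense. By Baire's theorem some $w\in X$ lies on none of these
boundaries. For every rational $q>N(w)$, the point $w$ is then interior to
$\{N\le q\}$. Hence $N$ is also upper semicontinuous at $w$.
\end{proof}

\section{The rank one convex hull}

In this section and the next, $E$ is a nonempty set as in Theorem
\ref{general}, and
\[
U=\inte\Rco E,\qquad M=\max_{A\in E}\|A\|.
\]
Thus $\|\xi\|\le M$ on $U$. The one property of the hull that we need is that
$U$ is generated by its points close to $E$.

\begin{prop}\label{generate}
For every $\varepsilon>0$, the open set
$V=\{\xi\in U:\dist(\xi,E)<\varepsilon\}$ satisfies $\Rco V=U$.
\end{prop}

We will deduce it from the following lemma.

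\begin{lemma}\label{contraction}
Let $R$ be rank one convex, and let $A$ be an invertible matrix such that
$PA\in R$ for every $P\in\Ort(n)$. Then $CA\in\inte R$ whenever $\|C\|<1$.
\end{lemma}

\begin{proof}
For $P,P'\in\Ort(n)$ consider the matrix
\[
P\diag(s_1,\dots,s_n)\,P'A.
\]
It belongs to $R$ when every $s_i$ is $\pm1$, and it moves along a rank one
line when a single $s_i$ varies. Letting the $s_i$ range over $[-1,1]$ one
after another, we find that it belongs to $R$ for all $s\in[-1,1]^n$. By the
singular value decomposition, $R$ therefore contains $\{CA:\|C\|<1\}$. This
set is open because $A$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generate}]
The set $\Rco V$ is open and contained in $\Rco E$, hence contained in $U$.
For the converse, Lemma \ref{contraction} with $R=\Rco E$, $A\in E$ and $C=tI$
gives
\begin{equation}\label{dilation}
tE\subset U\qquad\text{for }0<t<1.
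\end{equation}
Given $\xi\in U$, take $t<1$ so close to $1$ that $\xi/t\in\Rco E$ and
$(1-t)M<\varepsilon$. Then $tE\subset V$, and so
$\xi\in t\Rco E=\Rco(tE)\subset\Rco V$.
\end{proof}

\section{The existence theorem}\label{existence}

We first construct approximate solutions and then pass to the limit. Until
the last step, we work on a bounded open set $G\subset\R^n$ on which $\varphi$
is of class $C^1$ and $D\varphi\in U$.

\begin{defn}
Let $\A$ be the set of Lipschitz maps $w:\R^n\to\R^n$ that vanish outside $G$,
are $C^1$ on an open subset of $G$ of full measure, and satisfy
$D\varphi+Dw\in U$ a.e. in $G$. Let $X$ be the closure of $\A$ in the uniform
norm.
\end{defn}

The complete metric space $X$ contains $0$. Its elements vanish outside $G$
and are $2M$-Lipschitz, since $\|Dw\|\le2M$ a.e. for $w\in\A$.

\begin{prop}\label{dense}
For every $\varepsilon>0$, the maps $w\in\A$ such that
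\[
\meas\{x\in G:\dist(D\varphi+Dw,E)\ge\varepsilon\}<\varepsilon
\]
are dense in $X$.
\end{prop}

\begin{proof}
Let $V$ be as in Proposition \ref{generate}, and form the sets $V_k$ of Remark
\ref{hull} \emph{ii)}. They are open and increase to $U$. Put
\[
\A_k=\big\{w\in\A:\meas\{x\in G:D\varphi+Dw\notin V_k\}<\varepsilon\big\}.
\]
We must show that $\A_0$ is dense. Since $G$ has finite measure,
$\A=\bigcup_k\A_k$, so it suffices to prove that
$\A_{k+1}\subset\overline{\A_k}$.

Fix $w\in\A_{k+1}$ and write $F=D\varphi+Dw$. Let $H$ be the set of points of
$G$ near which $w$ is $C^1$ and at which $F\in V_{k+1}$. Then $H$ is open, $F$
is continuous on $H$, and $\meas(G\setminus H)<\varepsilon$.

\smallskip
\noindent\emph{Step 1: Localization.} Let $x_0\in H$. The matrix $F(x_0)$ lies
in $V_k$, or strictly between two points of $V_k$ that differ by a rank one
matrix. Hence there are $a,\nu\in\R^n$ and $\alpha,\beta>0$, with $\nu\neq0$
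and with $a=0$ in the first case, such that
\begin{equation}\label{ends}
F(x)+\alpha\,a\otimes\nu\in V_k,\qquad F(x)-\beta\,a\otimes\nu\in V_k
\end{equation}
at $x=x_0$. Since $F(x_0)\in U$, there is also $r>0$ such that
\begin{equation}\label{room}
F(x)+a\otimes p\in U\qquad\text{for all }|p|\le r
\end{equation}
at $x=x_0$. As $V_k$ and $U$ are open, both conditions persist for $x$ in an
open neighbourhood of $x_0$ in $H$.

Choose a compact set $H'\subset H$ with $\meas(G\setminus H')<\varepsilon$. In
a sufficiently fine grid, every closed cube that meets $H'$ lies in one of
these neighbourhoods. The interiors of these cubes are disjoint open cubes
$Q_1,\dots,Q_m\subset H$ with
\begin{equation}\label{cubes}
\meas\big(G\setminus(Q_1\cup\dots\cup Q_m)\big)<\varepsilon.
\end{equation}
On each of them \eqref{ends} and \eqref{room} hold, with
$a,\nu,\alpha,\beta,r$ depending only on the cube.

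\smallskip
\noindent\emph{Step 2: Oscillation.} Let $Q$ be one of these cubes, and let
$h$ be the $1$-periodic function with $h(s)=\min\{\alpha s,\beta(1-s)\}$ on
$[0,1]$. For $j\ge1$ set
\[
\psi_j(x)=\min\Big\{\frac{h(j\,\nu\cdot x)}{j},\
r\dist(x,\R^n\setminus Q)\Big\}\,a.
\]
This map is Lipschitz, vanishes outside $Q$, and tends uniformly to $0$ as
$j\to\infty$. Off finitely many hyperplanes it is locally affine in $Q$, with
gradient
\[
\alpha\,a\otimes\nu,\qquad-\beta\,a\otimes\nu,\qquad\text{or}\qquad
a\otimes p\ \text{ with }|p|=r.
\]
One of the first two values is taken wherever
$\dist(x,\partial Q)>(\max h)/(jr)$. By \eqref{ends} and \eqref{room},
$F+D\psi_j$ lies in $U$ a.e. in $Q$, and lies in $V_k$ except on a subset of
$Q$ of measure $O(1/j)$.

Let $w_j$ be obtained by adding to $w$ the maps $\psi_j$ of all $m$ cubes.
Then $w_j\in\A$ and $w_j\to w$ uniformly. Since the inequality \eqref{cubes}
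is strict, $w_j\in\A_k$ for large $j$.
\end{proof}

\subsection{Proof of the existence theorem}
We now prove Theorem \ref{general}.

\begin{proof}
\emph{Step 1: A solution on $G$.} The elements of $X$ are uniformly Lipschitz,
so convergence in $X$ implies weak convergence of the gradients in $L^2(G)$.
Therefore $N(w)=\|Dw\|_{L^2(G)}$ is lower semicontinuous on $X$, and by Lemma
\ref{baire} it is continuous at some $w\in X$.

Proposition \ref{dense}, with $\varepsilon=1/j$, gives $w_j\in\A$ such that
$w_j\to w$ uniformly and $\dist(D\varphi+Dw_j,E)\to0$ in measure on $G$. The
gradients $Dw_j$ converge weakly to $Dw$ in $L^2(G)$, and their norms converge
by the choice of $w$. Hence they converge strongly. Passing to a subsequence
along which both limits hold a.e., and using that $E$ is closed, we obtain
$D\varphi+Dw\in E$ a.e. in $G$.

\smallskip
\noindent\emph{Step 2: A solution on $\Omega$.} Let $\Omega'$ be the open set
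of points of $\Omega$ near which $\varphi$ is $C^1$ and at which
$D\varphi\in U$. By hypothesis, $D\varphi\in E$ a.e. in
$\Omega\setminus\Omega'$. The open unit cubes of the integer grid cut
$\Omega'$, up to a null set, into disjoint bounded open sets $G_i$. Apply
Step 1 on each $G_i$, and let $w$ be the sum of the resulting maps.

At each point at most one term is nonzero. The partial sums have gradients of
norm at most $2M$ a.e., so $w$ is $2M$-Lipschitz. It vanishes outside
$\Omega'$, and it is bounded because it vanishes on the faces of the grid.
Finally, $D\varphi+Dw\in E$ a.e. in each $G_i$, while $Dw=0$ a.e. in
$\Omega\setminus\Omega'$. Thus $u=\varphi+w$ solves \eqref{problem}.
\end{proof}

Under the hypotheses of Theorem \ref{main} we have
$|\det\xi|=\lambda_1(\xi)\lambda_2(\xi)>0$ on $E$. That theorem is therefore a
special case of Theorem \ref{general}, and its proof is complete.

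\section{Sets containing singular matrices}

We end with a complement, which is not needed above: for isotropic sets of
$2\times2$ matrices, invertibility can be dispensed with.

\begin{prop}
Theorem \ref{main} remains true without the assumption that $x>0$ on $K$.
\end{prop}

\begin{proof}
If $U=\inte\Rco E$ is empty, take $u=\varphi$. Otherwise it suffices to check
\eqref{dilation}, the only consequence of invertibility that was used.

The sets $\Rco E$ and $U$ are isotropic, because the maps $\xi\mapsto P\xi P'$
with $P,P'\in\Ort(2)$ preserve $E$ and the rank. So Lemma \ref{contraction}
applies to every invertible matrix in $\Rco E$. It gives $tA\in U$ for
invertible $A\in E$. It also gives $0\in U$, since the open set $U$ contains
an invertible matrix.

By isotropy, the remaining case is $A=\diag(b,0)\in E$ with $b>0$. For small
$\tau>0$,
\[
B=\begin{pmatrix}0&\tau\\ \tau&-\tau^2/b\end{pmatrix}\in U
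\qquad\text{and}\qquad\rank(A-B)=1.
\]
Given $0<t<s<1$, the matrix $A'=sA+(1-s)B$ lies in $\Rco E$ and satisfies
\[
\det A'=-(1-s)\tau^2\ne0,\qquad\lambda_2(A')\ge sb>tb.
\]
Applying Lemma \ref{contraction} to the invertible matrix
$\diag(\lambda_2(A'),\lambda_1(A'))\in\Rco E$, with
$C=\diag(tb/\lambda_2(A'),0)$, we get $tA\in U$.
\end{proof}

\end{document}
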